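\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wh}{\widehat}

\begin{document}
\title{Translation invariant equations and Riesz products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of Bloom's bounds for sets with no
non-trivial solutions to a translation invariant linear equation in $s\geq3$
variables, in a slightly sharper form. A single argument covers both
$\bbz/N\bbz$ and $\bbf_q[t]$. The Katz--Koester transformation,
almost-periodicity and Chang's lemma are all replaced by one application of
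Jensen's inequality to an average of Riesz products.
\end{abstract}
\maketitle

\section{Introduction}
Let $R$ be either $\bbz$ or $\bbf_q[t]$, let $s\geq3$, and fix non-zero
$c_1,\ldots,c_s\in R$ with $c_1+\cdots+c_s=0$. We study sets in which the
translation invariant equation
\begin{equation}\label{main}
c_1x_1+\cdots+c_sx_s=0
\end{equation}
has only trivial solutions. As in Ruzsa \cite{ruzsa}, a solution is
\emph{trivial} if the indices can be partitioned so that on each part the
$x_i$ are equal and the $c_i$ sum to zero. Every such part contains at least
two indices, so a solution with pairwise distinct entries is non-trivial. We
shall always find solutions of this kind, and so the genus of the equation
will play no role.

For $R=\bbz$, write $r_{s,\mathbf{c}}(N)$ for the greatest size of a subset of
$\bbz/N\bbz$ in which every solution of \eqref{main} is trivial. Roth
\cite{roth,roth2} proved that this is $o(N)$. For three term progressions,
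work of Heath-Brown \cite{heathbrown}, Szemer\'edi \cite{szemeredi}, Bourgain
\cite{bourgain1,bourgain2} and Sanders \cite{sanders2,sanders1} led to the
bound $N(\log\log N)^{O(1)}/\log N$. Bloom \cite[Theorem 1.1]{bloom1} extended
the method of Sanders to every $s\geq3$, obtaining the following theorem with
$(\log\log N)^5$ in place of $(\log\log N)^3$.

\begin{theorem}\label{mainthm1}
If $R=\bbz$ and $N\geq3$ then
\[r_{s,\mathbf{c}}(N)\ll N\left(\frac{(\log\log N)^3}{\log N}\right)^{s-2},\]
where the implied constant depends only on $s$ and $\max\abs{c_i}$.
\end{theorem}

For $R=\bbf_q[t]$, define $r_{s,\mathbf{c}}(N)$ in the same way using subsets
of $G_N$, the set of polynomials of degree less than $N$. The next result is
\cite[Theorem 1.2]{bloom1} with $(\log N)^3$ in place of $(\log N)^4$.

\begin{theorem}\label{mainthm2}
If $R=\bbf_q[t]$ and $N\geq2$ then
\[r_{s,\mathbf{c}}(N)\ll q^N\left(\frac{(\log N)^3}{N}\right)^{s-2},\]
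where the implied constant depends only on $s$, $q$ and $\ell=\max\deg c_i$.
\end{theorem}

Our purpose is a simple proof, and much stronger bounds are now known. In the
integers, quasi-polynomial savings were obtained by Schoen and Sisask
\cite{schoensisask} for four variables and by Kelley and Meka
\cite{kelleymeka} for three term progressions; see also
\cite{bloomsisask2,raghavan}. Like \cite{bloom1}, these arguments rest on the
almost-periodicity theorem of Croot and Sisask \cite{crootsisask}, on Chang's
lemma \cite{chang}, and on localised versions of both. The Kelley--Meka
argument also needs its unbalancing and sifting steps. The recent refinements
of almost-periodicity in \cite{fei,hkl} still pass through sampling and Chang's
lemma. For three term progressions there are two other routes to a bound of
Sanders' shape: through the additive energy of the large spectrum
\cite{bloom2}, and through almost-periodicity in physical space
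\cite{bloomsisask1}. In $\bbf_q[t]$ the polynomial method gives a power saving
\cite{eg,bienvenu}, but it is not known to apply to the integers.

The proof below uses none of these tools, and it does not need regular Bohr
sets or a dyadic decomposition of the spectrum. Beyond Parseval's identity and
elementary inequalities, we use only Bertrand's postulate and the existence of
irreducible polynomials of every degree.

The main point is Lemma \ref{riesz}. It shows that the Fourier coefficients of
size at least $\eta$ of a set of density $\alpha$ are matched, on average, by
those of one Riesz product with $O(\eta^{-1}\log(1/\alpha))$ factors. When we
count solutions of \eqref{main}, two of the variables are handled by
Parseval's identity. The other $s-2$ allow us to discard the coefficients
smaller than about $\alpha^{1/(s-2)}$, and this accounts for the exponent in
the theorems.

The closest earlier work is as follows. Bloom \cite{bloom2} discovered that a
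substantial part of the $\eta$-large spectrum has dimension
$O(\eta^{-1}\log(1/\alpha))$, and Lee \cite{lee} reproved this by entropy
maximisation and Riesz products. Lemma \ref{riesz} is a weighted, local form
of that principle. Its proof is direct, and we use the Riesz product as it
stands, without extracting a set of small dimension from it. Riesz products on
Bohr sets also appear in \cite{bourgain2,sanders2}. Working at two scales and
choosing one translate that is good for both is due to Bourgain
\cite{bourgain1}, and the $L^2$ increment goes back to
\cite{heathbrown,szemeredi}. The use of exponential weights in place of Bohr
sets, and of their square roots in two of the variables, follows Green
\cite{green}.

Section \ref{notation} places both rings in a common setting and introduces
the weights. Section \ref{rieszsection} proves the lemma on Riesz products.
Section \ref{disection} uses it to count solutions by a density increment
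argument, and Section \ref{cases} deduces the two theorems.

\section{Notation and preliminaries}\label{notation}
Put $k=s-2$. Let $\abs{x}$ denote the usual absolute value on $\bbz$, or
$q^{\deg x}$ on $\bbf_q[t]$. Let $P$ be a prime number or a monic irreducible
polynomial which divides none of the $c_i$. We work in the finite field
$K=R/PR$, and for $x\in K$ we put
\[\norm{x}=\min\{\abs{x'}/\abs{P} : x'\in R\text{ represents }x\}.\]
This is symmetric and satisfies the triangle inequality. Let
$H=\max(7,\abs{c_1},\ldots,\abs{c_s})$ if $R=\bbz$, and
$H=\max(2q,\abs{c_1},\ldots,\abs{c_s})$ if $R=\bbf_q[t]$. We need three
further properties.
\begin{enumerate}
\item[(a)] $\norm{c_ix}\leq H\norm{x}$ for all $i$ and $x$.
\item[(b)] There is a non-trivial additive character $\chi$ of $K$ with
$\abs{\chi(x)-1}\leq H\norm{x}$ for all $x$.
\item[(c)] For every $T\geq1$ there is a partition of $K$ into at most $HT$
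sets of diameter at most $1/T$.
\end{enumerate}
Property (a) is immediate. For $R=\bbz$, take $\chi(x)=\exp(2\pi ix/P)$, and
cut $[0,P)$ into $\lceil T\rceil$ equal intervals. For $R=\bbf_q[t]$,
represent elements of $K$ by polynomials of degree less than $n=\deg P$. Let
$\chi$ be a non-trivial additive character of $\bbf_q$ applied to the
coefficient of $t^{n-1}$, so that $\chi(x)=1$ unless $\norm{x}=1/q$. For (c),
sort the polynomials by the first $\min(n,\lceil\log_qT\rceil)$ of their
coefficients of $t^{n-1},t^{n-2},\ldots$.

From now on, all constants depend only on $s$ and $H$. Convolutions and the
norms $\norm{f}_1$, $\norm{f}_2$ use counting measure on $K$, and
$\tau_yf(x)=f(x-y)$. We write $\wh f(\xi)=\sum_xf(x)\chi(\xi x)$ and use
$\bbe$ for the average over $\xi\in K$, so that
\[\wh{f*g}=\wh f\,\wh g,\qquad f(0)=\bbe\wh f,\qquad
\norm{f}_2^2=\bbe\abs{\wh f}^2.\]
A \emph{measure} is a non-negative function $\nu$ on $K$ with sum $1$. We
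write $\nu(f)=\sum_x\nu(x)f(x)$ and $\nu(A)=\nu(1_A)$.

For $\Gamma\subset K$ and $T\geq1$, the \emph{Bohr seminorm} with frequency
set $\Gamma$, \emph{rank} $\abs{\Gamma}$ and \emph{scale} $T$ is
\[\rho(x)=T\max_{\xi\in\Gamma}\norm{\xi x},\]
with $\rho=0$ if $\Gamma$ is empty. In place of the Bohr set $\{\rho\leq1\}$
we use the symmetric measure
\[\beta_\rho(x)=Z^{-1}e^{-\rho(x)},\qquad Z=\sum_xe^{-\rho(x)}.\]

\begin{lemma}\label{size}
If $\rho$ has rank $d$ and scale $T$, and $D\geq1+d\log(HT)$, then
$\beta_\rho\leq e^D/\abs{K}$ pointwise and $\beta_\rho(\rho)\leq D$.
\end{lemma}
\begin{proof}
By (c) and the pigeonhole principle, there are at least $(HT)^{-d}\abs{K}$
elements whose differences all satisfy $\rho\leq1$. Hence
$Z\geq e^{-D}\abs{K}$, which gives the first claim. By Jensen's inequality,
$\exp(\beta_\rho(\rho))\leq\beta_\rho(e^\rho)=\abs{K}/Z\leq e^D$.
\end{proof}

Call a measure $\nu$ \emph{$\rho$-smooth} if $\nu(x+y)\leq e^{\rho(y)}\nu(x)$
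for all $x$ and $y$. The triangle inequality shows that $\beta_\rho$ is
$\rho$-smooth.

\begin{lemma}\label{shift}
If $\nu$ is $\rho$-smooth then $\norm{\tau_y\nu-\nu}_1\leq2\rho(y)$ for all
$y$. Consequently $\norm{\nu*\sigma-\nu}_1\leq2\sigma(\rho)$ for every measure
$\sigma$.
\end{lemma}
\begin{proof}
We have $\nu-\tau_y\nu\leq(1-e^{-\rho(y)})\nu\leq\rho(y)\nu$. The left side
has sum zero, so its $\ell^1$ norm is twice that of its positive part. For the
second claim, average over $y$ with respect to $\sigma$.
\end{proof}

\section{A Riesz product}\label{rieszsection}
A \emph{Riesz factor} with frequency $\xi$ is a function
$r(x)=2+\operatorname{Re}(\omega\chi(\xi x))$ with $\abs{\omega}=1$. Since
$r\geq1$, property (b) gives
\begin{equation}\label{factor}
r(x+y)\leq r(x)+H\norm{\xi y}\leq e^{H\norm{\xi y}}r(x).
\end{equation}
Multiplying a smooth measure by a few Riesz factors therefore leaves it fairly
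smooth. The next lemma lets us replace a measure with no structure by one of
this form.

\begin{lemma}\label{riesz}
Let $0<a,\eta\leq1$, let $\mu$ and $\beta$ be measures with $a\mu\leq\beta$,
and let $w:K\to[0,\infty)$. There is a product $\Pi$ of at most
$6\eta^{-1}\log(1/a)$ Riesz factors such that the measure
$\nu=\Pi\beta/\beta(\Pi)$ satisfies
\[\bbe\,w\abs{\wh\mu}^k\leq\eta^k\,\bbe\,w+2\,\bbe\,w\abs{\wh\nu}.\]
\end{lemma}
\begin{proof}
The frequencies with $\abs{\wh\mu}<\eta$ contribute at most $\eta^k\bbe\,w$.
We may therefore assume that $w$ is supported where $\abs{\wh\mu}\geq\eta$,
and, by scaling, that $\sum w=1$. (If $w$ vanishes there, take the empty
product.) Put $\theta=\sum w\abs{\wh\mu}\in[\eta,1]$. As
$\abs{\wh\mu}^k\leq\abs{\wh\mu}$, it is enough to find $\Pi$ with
$\sum w\abs{\wh\nu}\geq\theta/2$. Suppose that there is none.

For each $\xi$, choose a Riesz factor $r_\xi$ with frequency $\xi$ such that
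$\mu(r_\xi)=2+\abs{\wh\mu(\xi)}$. Then $\psi=\sum_\xi w(\xi)r_\xi$ is positive
and $\mu(\psi)=2+\theta$. Let $n$ be the least integer greater than
$6\eta^{-1}\log(1/a)$. For every product $\Pi$ of fewer than $n$ Riesz
factors, our supposition gives
\[\frac{\beta(\Pi\psi)}{\beta(\Pi)}=\nu(\psi)\leq2+\sum w\abs{\wh\nu}
\leq2+\theta/2.\]
Now $\psi^j$ is a convex combination of products of $j$ Riesz factors, so
$\beta(\psi^{j+1})\leq(2+\theta/2)\beta(\psi^j)$ for $0\leq j<n$. Combining
this with Jensen's inequality,
\[(2+\theta/2)^n\geq\beta(\psi^n)\geq a\mu(\psi^n)\geq a(2+\theta)^n.\]
But $(2+\theta)/(2+\theta/2)\geq1+\eta/5\geq e^{\eta/6}$, so
$n\eta/6\leq\log(1/a)$. This contradicts the choice of $n$.
\end{proof}

\section{Density increment strategy}\label{disection}
We first show that if $A_1,\ldots,A_s$ all have density close to $M$, and
$A_1$ and $A_2$ admit no density increment, then $y_1+\cdots+y_s=0$ has many
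solutions with $y_i\in A_i$. Here $Q$ is the ratio between successive scales,
and $C_0=C_0(s,H)$ is a sufficiently large constant.

\begin{lemma}\label{count}
Let $0<M\leq1$ and $d=60M^{-1/k}\log(2/M)$. Let $\rho$ be a Bohr seminorm with
frequency set $\Gamma$ and scale $T$, and let $D,Q\geq1$ satisfy
\[D\geq1+(\abs{\Gamma}+d)\log(HQ^2T),\qquad Q\geq C_0DM^{-4}.\]
Write $\beta=\beta_\rho$ and $\beta'=\beta_{Q\rho}$. Suppose that
$A_1,\ldots,A_s\subset K$ have the following properties.
\begin{enumerate}
\item The densities $\beta(A_1),\beta(A_2),\beta'(A_3),\ldots,\beta'(A_s)$ all
lie in $[0.99M,M]$.
\item We have $\beta_{\rho''}(A_i-x)\leq M$ for $i=1,2$, all $x\in K$, and all
Bohr seminorms $\rho''$ of rank at most $\abs{\Gamma}+d$ and scale $Q^2T$.
\end{enumerate}
Then $y_1+\cdots+y_s=0$ has at least $(M/2)^se^{-sD}\abs{K}^{s-1}$ solutions
with $y_i\in A_i$.
\end{lemma}
\begin{proof}
Put $\delta=D/Q\leq M^4/C_0$ and $u=\sqrt\beta$, and define
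\[f_1=u1_{A_1},\qquad f_2=u1_{A_2},\qquad g=Mu-f_1,\qquad
\mu_i=\frac{1_{A_i}\beta'}{\beta'(A_i)}\quad(3\leq i\leq s).\]
Let $\mu=\mu_3*\cdots*\mu_s$ and $I=f_1*f_2*\mu(0)$. By Lemma \ref{size}, each
solution contributes at most $(2/M)^k(e^D/\abs{K})^{s-1}$ to $I$. It therefore
suffices to prove that $I\geq M^2/2$.

\emph{The main term.} Lemma \ref{size} gives $\beta'(\rho)\leq\delta$, and so
$\mu(\rho)\leq\sum_i\mu_i(\rho)\leq2k\delta/M$. Since
$u(-x-y)\geq e^{-\rho(y)/2}u(x)\geq(1-\rho(y))u(x)$, we have
\[u*f_2*\mu(0)\geq\beta(A_2)(1-\mu(\rho))\geq0.99M-2k\delta.\]
As $f_1=Mu-g$, it follows that
\begin{equation}\label{mainterm}
I\geq0.99M^2-2k\delta-\abs{g*f_2*\mu(0)}.
\end{equation}

\emph{Passing to a Riesz product.} Let $w=\abs{\wh g\wh{f_2}}$. We have
$\norm{g}_2^2\leq M^2+\beta(A_1)\leq2M$ and $\norm{f_2}_2^2\leq M$, so
$\bbe\,w\leq2M$ by Cauchy--Schwarz and Parseval. By Fourier inversion and the
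inequality of arithmetic and geometric means, some $i\geq3$ satisfies
$\abs{g*f_2*\mu(0)}\leq\bbe\,w\abs{\wh{\mu_i}}^k$. Apply Lemma \ref{riesz} to
$\mu_i$ and $\beta'$, with $a=M/2$ and $\eta^k=M/10$. We obtain a measure
$\nu$, proportional to the product of $\beta'$ and at most $d$ Riesz factors,
such that
\begin{equation}\label{error}
\abs{g*f_2*\mu(0)}\leq0.2M^2+2\,\bbe\,w\abs{\wh\nu}.
\end{equation}

Adjoin the frequencies of these factors to $\Gamma$. Let $\rho''$ be the Bohr
seminorm with this frequency set and scale $Q^2T$, and put
$\beta''=\beta_{\rho''}$. Since $Hd\leq HD\leq Q$, inequality \eqref{factor}
shows that $\nu$ is $(2\rho''/Q)$-smooth. Lemmas \ref{size} and \ref{shift}
now give $\norm{\nu*\beta''-\nu}_1\leq4\delta$, whence
$\abs{\wh\nu}\leq\abs{\wh\nu}\abs{\wh{\beta''}}+4\delta$ pointwise. Using this
twice, we get $\abs{\wh\nu}\leq\abs{\wh{\beta''}}^2+8\delta$. By
Cauchy--Schwarz and Parseval,
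\begin{equation}\label{energy}
\bbe\,w\abs{\wh\nu}\leq\norm{g*\beta''}_2\norm{f_2*\beta''}_2+16\delta.
\end{equation}

\emph{Using the absence of an increment.} We have
$\beta''(\rho)\leq\beta''(\rho'')/Q\leq\delta$, and
$\norm{\tau_yu-u}_2^2\leq\norm{\tau_y\beta-\beta}_1\leq2\rho(y)$. So for any
function $h$ with $\abs{h}\leq1$,
\begin{equation}\label{commute}
\norm{(uh)*\beta''-u\cdot(h*\beta'')}_2
\leq\sum_y\beta''(y)\norm{\tau_yu-u}_2\leq\sqrt{2\delta}.
\end{equation}
Hypothesis (2) says that $1_{A_i}*\beta''\leq M$ for $i=1,2$. Taking
$h=1_{A_2}$ in \eqref{commute} gives
$\norm{f_2*\beta''}_2\leq M+\sqrt{2\delta}$. Next take $h=M-1_{A_1}$. The
function $\phi=h*\beta''$ has values in $[0,M]$, so Lemma \ref{shift} and
hypothesis (1) give
\[\norm{u\phi}_2^2=\beta(\phi^2)\leq M\beta(\phi)
=M\bigl(M-(\beta*\beta'')(A_1)\bigr)\leq0.01M^2+2\delta.\]
Hence $\norm{g*\beta''}_2\leq0.1M+2\sqrt{2\delta}$, and the right side of
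\eqref{energy} is at most $0.1M^2+O(\sqrt\delta)$. Finally, \eqref{mainterm}
and \eqref{error} yield
\[I\geq(0.99-0.2-0.2)M^2-O(\sqrt\delta)\geq M^2/2,\]
provided that $C_0$ is large enough.
\end{proof}

We apply this at the last stage at which a density increment is available.

\begin{theorem}\label{big}
If $A\subset K$ has size $\alpha\abs{K}>0$ then the number of solutions to
\eqref{main} in $A^s$ is at least
\[\exp\bigl(-C\alpha^{-1/(s-2)}\log^3(2/\alpha)\bigr)\abs{K}^{s-1},\]
where $C$ depends only on $s$ and $H$.
\end{theorem}
\begin{proof}
Put $L=\log(2/\alpha)$, $\epsilon=1/(200s)$ and $Q=(2/\alpha)^{C_1}$, where
$C_1\geq1$ is a constant chosen below. For $j\geq0$ let
\[\alpha_j=(1-\epsilon)^{-j}\alpha,\qquad
d_j=60L\sum_{0\leq i<j}\alpha_i^{-1/k}.\]
Summing the geometric series gives $d_j\ll\alpha^{-1/k}L$, uniformly in $j$.

Say that $j$ is \emph{attained} if there is a Bohr seminorm $\rho_0$, of rank
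at most $d_j$ and scale at most $Q^{3j}$, for which some translate of $A$ has
$\beta_{\rho_0}$-measure at least $\alpha_j$. Taking $\rho_0=0$ shows that $0$
is attained. If $j$ is attained then $\alpha_j\leq1$, so $j\ll L$. Fix the
largest attained $j$ and a corresponding $\rho_0$, and write
$\beta_0=\beta_{\rho_0}$. Since \eqref{main} is translation invariant, we may
assume that $\beta_0(A)\geq\alpha_j$.

Let $M=\min(1,\alpha_{j+1})$, so that
$\alpha\leq\alpha_j\leq M\leq\alpha_j/(1-\epsilon)$. If $\sigma$ is a Bohr
seminorm then so is $y\mapsto\sigma(c_iy)$, with the same rank and scale. As
$j+1$ is not attained, it follows that
\begin{equation}\label{maximal}
\beta_\sigma(c_i(A-x))\leq M
\end{equation}
for all $i$ and $x$, whenever $\sigma$ has rank at most $d_{j+1}$ and scale at
most $Q^{3j+3}$. Put
\[D=1+d_{j+1}\log(HQ^{3j+3})\ll C_1\alpha^{-1/k}L^3.\]
Then $D\alpha^{-4}\ll C_1(2/\alpha)^8$, so we can fix $C_1$, in terms of $s$
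and $H$ alone, such that $Q\geq C_0D\alpha^{-4}$.

It remains to find one translate of $A$ that is dense for all $s$ variables.
Let $b=c_1\cdots c_s$ and $\rho(y)=Q\rho_0(y/b)$. This is a Bohr seminorm of
rank at most $d_j$ and scale at most $Q^{3j+1}$, and property (a) gives
$\rho_0(y/c_i)\leq H^{s-1}\rho(y)/Q$. Let $\beta_i=\beta_\rho$ for $i=1,2$ and
$\beta_i=\beta_{Q\rho}$ for $i\geq3$, and put
\[a_i(x)=\beta_i(c_i(A-x))=\sum_y\beta_i(y)1_A(x+y/c_i).\]
By Lemmas \ref{shift} and \ref{size}, if $C_0$ is large enough then
\[\beta_0(a_i)\geq\beta_0(A)-2\sum_y\beta_i(y)\rho_0(y/c_i)
\geq\alpha_j-2H^{s-1}D/Q\geq(1-2\epsilon)M.\]
Hence some $x$ satisfies $\sum_i(M-a_i(x))\leq2s\epsilon M=0.01M$. Each
summand is non-negative by \eqref{maximal}, so $0.99M\leq a_i(x)\leq M$ for
every $i$.

The sets $A_i=c_i(A-x)$ thus satisfy hypothesis (1) of Lemma \ref{count}.
Since $60M^{-1/k}\log(2/M)\leq d_{j+1}-d_j$, hypothesis (2) follows from
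\eqref{maximal}, and the conditions on $D$ and $Q$ also hold. Because
$\sum c_i=0$, the substitution $y_i=c_i(x_i-x)$ is a bijection between the
solutions counted by that lemma and the solutions of \eqref{main} in $A^s$.
There are therefore at least $(\alpha/2)^se^{-sD}\abs{K}^{s-1}$ of the latter,
which proves the theorem.
\end{proof}

\section{The integer and polynomial cases}\label{cases}
Suppose that $A\subset K$ has density $\alpha>0$ and contains no solution of
\eqref{main} with pairwise distinct entries. For each $i\neq j$ there are at
most $\abs{K}^{s-2}$ solutions with $x_i=x_j$, since the equation determines a
third variable from the others. Comparing this with Theorem \ref{big} gives
\[\log\abs{K}\ll\alpha^{-1/k}\log^3(2/\alpha).\]
If $\abs{K}$ is large then either $\alpha\leq(\log\abs{K})^{-k}$ or
$\log(2/\alpha)\ll\log\log\abs{K}$. In both cases
\begin{equation}\label{final}
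\alpha\ll\left(\frac{(\log\log\abs{K})^3}{\log\abs{K}}\right)^{s-2}.
\end{equation}
In the two proofs that follow we may assume that $N$ is large, by adjusting
the implied constants.

\begin{proof}[Proof of Theorem \ref{mainthm1}]
Let $A\subset\bbz/N\bbz$ contain only trivial solutions, and identify it with
a subset of $\{1,\ldots,N\}$. Choose a prime $P$ with $sHN<P\leq2sHN$. For
$x_i\in A$ we have $\abs{\sum c_ix_i}<P$, so a solution modulo $P$ is a
solution in $\bbz$, and hence modulo $N$. The image of $A$ in $K$ therefore
contains no solution with distinct entries. Its density is at least
$\abs{A}/(2sHN)$, and the theorem follows from \eqref{final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm2}]
Let $A\subset G_N$ contain only trivial solutions, and choose a monic
irreducible $P$ of degree $N+\ell$. For $x_i\in A$ we have
$\deg\sum c_ix_i<\deg P$, so a solution modulo $P$ is a solution in
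$\bbf_q[t]$. The image of $A$ in $K$ therefore contains no solution with
distinct entries. Since $\abs{K}=q^{N+\ell}$, the theorem follows from
\eqref{final}.
\end{proof}

\end{document}
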